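\documentclass[oneside,leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\def\C{\mathbb{C}}
\def\gg{\mathfrak{g}}
\def\gs{\mathfrak{s}}
\def\gl{\mathrm{gl}}
\def\sl{\mathrm{sl}}
\def\so{\mathrm{so}}
\def\sp{\mathrm{sp}}
\def\bi{{\bar\imath}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Forms}{Forms}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title{Conjugacy classes of locally semisimple subalgebras of the finitary Lie algebras $\gl(\infty)$, $\sl(\infty)$, $\so(\infty)$, and $\sp(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
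We classify the locally semisimple subalgebras of $\gl(\infty)$, $\sl(\infty)$, $\so(\infty)$, and $\sp(\infty)$ up to conjugacy. This strengthens their description up to isomorphism by I. Dimitrov and I. Penkov and solves a problem left open there. We also determine when the classification is finite, tame, or wild, and when there are only countably many classes.

Key words (2020 MSC): 17B65, 17B05, and 16G20.
\end{abstract}

\section*{Introduction}

A semisimple subalgebra of $\gl(n)$, $\so(n)$, or $\sp(2n)$ is determined, up to conjugation by $GL(n)$, $O(n)$, or $Sp(2n)$, by its action on the natural module. This fact underlies the classical work of A. Malcev and E. Dynkin. The infinite--dimensional theory was begun by I. Dimitrov and I. Penkov, \cite{DP}, building on results of A. Baranov, \cite{Ba}. They proved that a locally semisimple subalgebra $\gs$ of $\gg=\gl(\infty)$, $\sl(\infty)$, $\so(\infty)$, or $\sp(\infty)$ is a direct sum of simple ideals, and found the socle filtrations of the natural and conatural modules $V$ and $V_*$ over $\gs$. This yields certain multiplicities and dimensions, the \emph{standard invariants} of $\gs$. The description of the conjugacy classes with given standard invariants is left open at the end of Section 4 of \cite{DP}.

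The closest earlier result concerns Cartan subalgebras. E. Dan-Cohen, I. Penkov, and N. Snyder, \cite{DPS}, classified these up to conjugacy by what they call complement data, and we borrow from them the idea of recording invariants on a complement to the socle. The later papers \cite{DaP} and \cite{H} treat Levi components and branching laws rather than conjugacy. When $\gs$ is the orthogonal or symplectic Lie algebra of a single subspace of $V$, the question belongs to the congruence theory of I. Kaplansky and H. Gross, \cite{Kap}, \cite{G}.

In this paper we solve the problem for all locally semisimple subalgebras. Call the isomorphism class of the pair $(\gs,\gs V)$ the \emph{type} of $\gs$. The possible types are known from \cite{DP}. Theorem \ref{main} gives a complete invariant for the subalgebras of any type, together with its range. If $\gs$ has finitely many simple ideals, the invariant is a representation of a quiver with a coset of bilinear forms (Corollary \ref{fin}). We deduce the following.
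\begin{itemize}
\item Fix an infinite--dimensional type with finitely many simple ideals, and bound the codimensions of $\gs V$ and $\gs V_*$ by $n$. The conjugacy classes are finite in number, or depend on a number of parameters of order $n$, or of order $n^2$. Disregarding finite--dimensional ideals, the first case consists of the standard embeddings and the seven classical symmetric pairs, and the second of seven further types (Theorem \ref{tri}).
\item An infinite--dimensional type contains only countably many conjugacy classes if and only if it is a standard embedding together with finitely many finite--dimensional ideals. Any other one contains a continuum of classes with the same standard invariants (Theorem \ref{count}).
\item For a type with infinitely many simple ideals, conjugacy is not Borel reducible to any action of a Polish group (Proposition \ref{E1}).
\end{itemize}
The main point of Theorem \ref{main} is the elimination of the automorphism groups of the infinite--dimensional ideals. When there are infinitely many ideals, the invariant is a germ along the set of ideals, and its part coming from the finite--dimensional ideals is not simplified further. By the last result above, such germs cannot be replaced by sequences of numbers in a Borel way.

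\section{General preliminaries}

The ground field is $\C$, and ``almost all'' means all but finitely many. To treat the four Lie algebras together we use \emph{spaces} of three \emph{kinds}, all of at most countable dimension. A space of kind $\so$ or $\sp$ is a vector space, and a \emph{form} on it is a symmetric, respectively antisymmetric, bilinear form. A space of kind $\gl$ is a graded vector space $E=E^+\oplus E^-$, and a form on it is a symmetric bilinear form for which $E^+$ and $E^-$ are isotropic. In kind $\gl$ all subspaces, linear maps, and chosen vectors are homogeneous. We write $\eps=\pm1$ for the symmetry sign and $\Forms(E)$ for the vector space of forms on $E$.

A non--degenerate space is determined up to isometry by its kind and dimension, \cite{Ma}, \cite{Kap}. For such a space $E$, let $G(E)$ be its group of isometries and $\gg(E)\subset E\otimes E$ the Lie algebra of skew--adjoint maps of finite rank. Set $\gg_0(E):=[\gg(E),\gg(E)]$. For $E=V\oplus V_*$ these are $GL(V,V_*)$, $\gl(\infty)$, and $\sl(\infty)$. For $\so(\infty)$ and $\sp(\infty)$ we take $E=V$. As in \cite{DP}, conjugacy means conjugacy under $G(E)$. A subalgebra is \emph{locally semisimple} if it is the union of a chain of finite--dimensional semisimple subalgebras. It is then perfect, so $\gl(\infty)$ and $\sl(\infty)$ need not be distinguished.

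Let $\widehat E$ be the full dual of $E$. We embed $E$ in $\widehat E$ by $e\mapsto(e,\cdot)$, so that two elements of $\widehat E$ can be paired if one of them lies in $E$. Linear maps $p:X\to\widehat E$ and $t:X\to E$ define a form on $X$,
\[
\partial(p,t)(x,y):=(px,ty)+(tx,py)+(tx,ty).
\]

Let $\gs\subset\gg(E)$ be locally semisimple. We use the following results of \cite{DP} (Theorem 3.1, Propositions 4.1--4.3, and Theorem 4.4). First, $\gs=\gs^f\oplus\gs^\infty$, where $\gs^f$ is a direct sum of finite--dimensional simple ideals, $\gs^\infty=\oplus_{\alpha\in A}\gs^\alpha$, and each $\gs^\alpha$ is isomorphic to $\sl(\infty)$, $\so(\infty)$, or $\sp(\infty)$. Write $\gs^\alpha=\gg_0(S_\alpha)$ and $S_\alpha=\oplus_{i\in I_\alpha}S_i$. Here $I_\alpha=\{i,\bi\}$ indexes the natural and conatural modules of $\gs^\alpha$, and $i=\bi$ unless $\gs^\alpha\cong\sl(\infty)$. Set $I:=\sqcup I_\alpha$. Second,
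\begin{equation}\label{W}
W:=\gs E=W_f\oplus\bigoplus_{i\in I}M_i\otimes S_i,\qquad \dim M_i<\infty,
\end{equation}
where $W_f$ is a direct sum of non--trivial finite--dimensional simple $\gs^f$--modules with finite multiplicities, and each ideal acts trivially on the summands not attached to it.

Since $W^\perp=E^\gs$, the space $W$ is non--degenerate. An invariant pairing $S_i\times S_j\to\C$ is a homomorphism from $S_i$ to $\gs\cdot S_j^*=S_{\bar\jmath}$. Hence the form on the second summand of (\ref{W}) comes from the forms on the $S_\alpha$ and from perfect pairings $\langle\cdot,\cdot\rangle:M_i\times M_\bi\to\C$. The same holds for the isotypic components of $W_f$. Such pairings of finite--dimensional spaces are unique up to isomorphism, so the type of $\gs$ determines the pair $\gs\subset\gg(W)$ up to isometry.

\emph{From now on this pair is fixed.} Let $\Gamma$ be the normalizer of $\gs$ in $G(W)$. Conjugacy classes of subalgebras of our type correspond to infinite--dimensional non--degenerate spaces $E\supset W$, up to isometries which restrict on $W$ to an element of $\Gamma$.

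Identify every $S_i$ with the same vector space, using one fixed symmetric and one fixed antisymmetric pairing for all $\alpha$. Let $\Lambda\subset\Gamma$ consist of the elements which, for some permutation $\pi$ of $I$, map each $M_i\otimes S_i$ to $M_{\pi i}\otimes S_{\pi i}$ by a map of the form $h_i\otimes1$. Let $\Gamma^0:=\prod_\alpha G(S_\alpha)$, acting trivially on $W_f$ and on the $M_i$.

\begin{lemma}\label{Gamma}
We have $\Gamma=\Lambda\Gamma^0$.
\end{lemma}
\begin{proof}
An element of $\Gamma$ preserves $W_f$ and permutes the other isotypic components. By Schur's lemma it acts on them by maps $h_i\otimes g_i$ with $g_i:S_i\to S_{\pi i}$. By the uniqueness of invariant pairings, $\pi$ commutes with $i\mapsto\bi$, and after rescaling the $g_i$ preserve the pairings. Then $(g_i)\in\Gamma^0$.
\end{proof}

For a space $Q_\alpha=\oplus_{i\in I_\alpha}Q_i$ of the same kind as $S_\alpha$, set $M[Q_\alpha]:=\oplus_{i\in I_\alpha}M_i\otimes Q_i$. This is a space of the same kind as $E$, and a form $c$ on $Q_\alpha$ induces the form $c^M:=\langle\cdot,\cdot\rangle\otimes c$ on it. For a space $X$ of the same kind as $E$, set $T_\alpha X:=\oplus_{i\in I_\alpha}T_iX$, where
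\[
T_iX:=M_i^*\otimes X,\quad\text{or}\quad T_iX:=\bigoplus_\pm(M_i^\pm)^*\otimes X^\pm\ \text{ if $E$ has kind $\gl$}.
\]
Maps $X\to M[Q_\alpha]$ are the same as maps $T_\alpha X\to Q_\alpha$. For a form $d$ on $T_\alpha X$, let $\tr d\in\Forms(X)$ be the pull--back of $d^M$ under the canonical map $X\to M[T_\alpha X]$.

\section{Dense subspaces}

The next lemma is proved by the classical back--and--forth method of \cite{Ma}, \cite{Kap}, and \cite{G}. We need control of both the induced map on the quotient and a finite--dimensional subspace.

\begin{lemma}\label{baf}
Let $Z,Z'$ be spaces of the same kind with forms, and let $S\subset Z$, $S'\subset Z'$ be infinite--dimensional subspaces with $S^\perp=0$, $S'^\perp=0$. Let $\varphi:Z/S\to Z'/S'$ be an isomorphism. Let $g_0:D\to D'$ be a bijective isometry of finite--dimensional subspaces with $g_0d+S'=\varphi(d+S)$ for $d\in D$. Then $g_0$ extends to a bijective isometry $Z\to Z'$ which maps $S$ onto $S'$ and induces $\varphi$.
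\end{lemma}
\begin{proof}
Alternating between bases of $Z$ and $Z'$, it suffices to extend $g_0$ to one more vector $z\notin D$. Choose $z_0$ in the coset $\varphi(z+S)$. As $S'^\perp=0$, every functional on $D'$ is given by an element of $S'$. Hence we may assume that $(z_0,g_0d)=(z,d)$ for $d\in D$.

The space $S'\cap(D'+\C z_0)^\perp$ has finite codimension in the non--degenerate space $S'$, so it contains isotropic vectors $e,f$ with $(e,f)=1$. In kind $\gl$ we take $e$ of the same degree as $z$. Put $z':=z_0+e+cf$, where $2c=(z,z)-(z_0,z_0)$; note that $c=0$ in kinds $\gl$ and $\sp$. Then $(z',z')=(z,z)$, and $z'\notin D'$ because $(z',f)=1$. Map $z$ to $z'$.
\end{proof}

A \emph{partial form} on a space $T$ is a triple $(K,R,b)$, where $K\subset R\subset T$ are subspaces, $b$ is the restriction to $R\times T$ of a form on $T$, and $b(K,T)=0$. Let $S$ be an infinite--dimensional non--degenerate space of the same kind as $T$. A map $\theta:T\to\widehat S$ has the partial form
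\[
K=\ker\theta,\qquad R=\theta^{-1}(S),\qquad b(u,v)=(\theta u,\theta v).
\]
(To extend $b$ to a form, let it vanish on a complement of $R$.)

\begin{prop}\label{lift}$\phantom{x}$
\begin{itemize}
\item[\rm(i)] Every partial form on $T$ comes from a map $\theta:T\to\widehat S$.
\item[\rm(ii)] Let $\theta,\theta'$ have partial forms $(K,R,b)$ and $(K',R,b')$, and let $d\in\Forms(T)$ restrict to $b'-b$. Let $D\subset T$ be a finite--dimensional subspace with $d(D,D)=0$ and $K\cap D=K'\cap D$. Then there is $g\in G(S)$ such that $t:=g\theta'-\theta$ satisfies
\[
t(T)\subset S,\qquad t(D)=0,\qquad\partial(\theta,t)=d.
\]
\end{itemize}
\end{prop}
\begin{proof}
Let $\beta\in\Forms(T)$ extend $b$.

(i) Passing to $T/K$, assume that $K=0$. As $\widehat S/S$ has uncountable dimension (in each degree), there is an injection $j:T\to\widehat S$ with $j(T)\cap S=0$. Give $T\oplus S$ the form which extends $\beta$ and the form of $S$ and pairs $T$ with $S$ through $j$. Then $S^\perp=0$. Hence $S_1:=R\oplus S$ has zero orthogonal and is isometric to $S$. The resulting map $T\to\widehat{S_1}$ has partial form $(0,R,b)$.

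(ii) Define a form on $Z:=S+\theta(T)\subset\widehat S$ by
\[
(s+\theta u,\,s_1+\theta v):=(s,s_1)+(s,\theta v)+(\theta u,s_1)+\beta(u,v).
\]
It is well defined because $\beta$ extends $b$. In the same way $\beta+d$ defines a form on $Z':=S+\theta'(T)$. In both spaces $S^\perp=0$, and both quotients by $S$ equal $T/R$. By the assumption on $D$, the rule $\theta'u\mapsto\theta u$ is a bijective isometry $\theta'(D)\to\theta(D)$.

Lemma \ref{baf} extends it to an isometry $g:Z'\to Z$ inducing the identity of $T/R$. Since $(gz,gs)=(z,s)$ for $z\in Z'$ and $s\in S$, the map $g$ agrees with the action of $g|_S\in G(S)$ on $\widehat S$. By construction $t(T)\subset S$ and $t(D)=0$. As $g$ is an isometry, $\beta+d=\beta+\partial(\theta,t)$.
\end{proof}

\section{Locally semisimple subalgebras up to conjugacy}

A \emph{datum} consists of a space $X$ of the same kind as $W$, a form $B$ on $X$, a map $\xi:X\to\widehat{W_f}$, and a partial form $(K_\alpha,R_\alpha,b_\alpha)$ on $T_\alpha X$ for each $\alpha\in A$. Let $N$ be the space of those $x\in X$ for which $\xi x\in W_f$, $T_\alpha(\C x)\subset R_\alpha$ for all $\alpha$, and $T_\alpha(\C x)\subset K_\alpha$ for almost all $\alpha$. For $x\in N$ and $y\in X$ the expression
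\begin{equation}\label{omega}
\omega(x,y):=B(x,y)-(\xi x,\xi y)-\sum_\alpha\tr b_\alpha(x,y)
\end{equation}
makes sense. The datum is \emph{admissible} if $\dim(W\oplus X)=\infty$ and $\omega(x,\cdot)\neq0$ for every non--zero $x\in N$.

Two data on the same space $X$ are \emph{close} if $R_\alpha=R'_\alpha$ for all $\alpha$, $(\xi'-\xi)(X)\subset W_f$, and the differences $b'_\alpha-b_\alpha$ extend to forms $d_\alpha$ on $T_\alpha X$ with the following properties:
\begin{itemize}
\item[(a)] for each finite--dimensional $F\subset X$, almost all $\alpha$ satisfy
\[
d_\alpha(T_\alpha F,T_\alpha F)=0,\qquad K_\alpha\cap T_\alpha F=K'_\alpha\cap T_\alpha F;
\]
\item[(b)] $B'-B=\partial(\xi,\xi'-\xi)+\sum_\alpha\tr d_\alpha$.
\end{itemize}
By (a), the sum in (b) is finite on each pair of vectors. The group $\Lambda$ acts on data through its action on $W_f$ and on the $M_i$. Two data are \emph{equivalent} if they become close after applying an element of $\Lambda$ and an isomorphism $X'\cong X$.

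\begin{theo}\label{main}
Let $\gg$ be $\gl(\infty)$, $\sl(\infty)$, $\so(\infty)$, or $\sp(\infty)$. The conjugacy classes of locally semisimple subalgebras of $\gg$ of any given type are in bijection with the equivalence classes of admissible data.
\end{theo}
\begin{proof}
A map $p:X\to\widehat W$ and a form $B$ on $X$ define a form on $E(p,B):=W\oplus X$, which extends the form of $W$ and $B$ and has $(x,w)=(px,w)$. Every $E\supset W$ arises in this way. Since
\[
\widehat W=\widehat{W_f}\times\prod_\alpha M[\widehat{S_\alpha}],
\]
the map $p$ amounts to maps $\xi:X\to\widehat{W_f}$ and $\theta_\alpha:T_\alpha X\to\widehat{S_\alpha}$. We assign to $E(p,B)$ the datum formed by $B$, $\xi$, and the partial forms of the $\theta_\alpha$. By Proposition \ref{lift}(i) every datum occurs.

We have $N=p^{-1}(W)$ and $W^\perp=\{x-px\,|\,x\in N\}$, while $(x-px,y)=\omega(x,y)$. Thus $E(p,B)$ is non--degenerate and infinite--dimensional exactly when its datum is admissible.

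A linear isomorphism $E(p',B')\to E(p,B)$ which restricts to $\gamma\in\Gamma$ has the form $w+x\mapsto\gamma w+tx+\varphi x$, with $t:X'\to W$ and $\varphi:X'\cong X$. It is an isometry if and only if
\begin{equation}\label{iso}
\gamma p'=p\varphi+t,\qquad B'=\varphi^*B+\partial(p\varphi,t).
\end{equation}
By Lemma \ref{Gamma} it remains to show, for $X'=X$ and $\varphi=1$, that (\ref{iso}) has a solution with $\gamma\in\Gamma^0$ if and only if the data are close.

Note that a map $t=(t_f,(t_\alpha)):X\to\widehat W$ takes values in $W$ if and only if $t_f$ takes values in $W_f$, each $t_\alpha$ takes values in $S_\alpha$, and for each finite--dimensional $F\subset X$ almost all $t_\alpha$ vanish on $T_\alpha F$. In that case
\begin{equation}\label{dsum}
\partial(p,t)=\partial(\xi,t_f)+\sum_\alpha\tr\partial(\theta_\alpha,t_\alpha).
\end{equation}

Assume that (\ref{iso}) holds. The group $\Gamma^0$ does not change data, so we may take $\gamma=1$. Then $\theta'_\alpha=\theta_\alpha+t_\alpha$, hence $R'_\alpha=R_\alpha$. The forms $d_\alpha:=\partial(\theta_\alpha,t_\alpha)$ extend $b'_\alpha-b_\alpha$ and satisfy (a) and (b).

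Conversely, assume that the data are close. Identify $A$ with a set of positive integers, and exhaust $X$ by finite--dimensional subspaces $0=F_0\subset F_1\subset\cdots$. Let $n(\alpha)$ be the largest $n\leq\alpha$ such that the two equalities in (a) hold for $\alpha$ and $F_n$. For every $n$ we have $n(\alpha)\geq n$ for almost all $\alpha$. Proposition \ref{lift}(ii) gives $g_\alpha\in G(S_\alpha)$ such that $t_\alpha:=g_\alpha\theta'_\alpha-\theta_\alpha$ takes values in $S_\alpha$, vanishes on $T_\alpha F_{n(\alpha)}$, and satisfies $\partial(\theta_\alpha,t_\alpha)=d_\alpha$. Put $\gamma:=(g_\alpha)$ and $t_f:=\xi'-\xi$. Then $t$ takes values in $W$, and (\ref{iso}) follows from (b) and (\ref{dsum}).
\end{proof}

For a finite family $Q=(Q_\alpha)_{\alpha\in A}$ set $U(Q):=\oplus_\alpha M[Q_\alpha]$. Let $\Phi(Q)$ be the space of forms $\oplus_\alpha c_\alpha^M$ on $U(Q)$ with $c_\alpha\in\Forms(Q_\alpha)$. A subspace of $U(Q)$ is \emph{generating} if it lies in no $U(Q')$ with $Q'\subsetneq Q$.

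\begin{corollary}\label{fin}
Let $\gs$ be infinite--dimensional with finitely many simple ideals. The conjugacy classes of its type correspond bijectively to the triples
\[
Q,\qquad a:X\to U(Q),\qquad\omega\in\Forms(X)/a^*\Phi(Q),
\]
where $a(X)$ is generating and $\omega(x,\cdot)\neq0$ for $0\neq x\in\ker a$. The triples are taken up to isomorphism and the action of the finite--dimensional algebraic group $\Lambda$.
\end{corollary}
\begin{proof}
Here $\widehat{W_f}=W_f$ and condition (a) is empty. Giving the subspaces $R_\alpha$ is the same as giving the surjections $T_\alpha X\to Q_\alpha:=T_\alpha X/R_\alpha$, i.e. a map $a$ with generating image. Its kernel is $N$. Replace each $b_\alpha$ in (\ref{omega}) by an extension $\beta_\alpha\in\Forms(T_\alpha X)$. This defines a form $\omega$ on $X$, and varying the extensions changes it by an arbitrary element of $a^*\Phi(Q)$. With $d_\alpha=\beta'_\alpha-\beta_\alpha$, condition (b) reads $\omega'=\omega$.
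\end{proof}

\noindent\textbf{Example 1.} Consider the subalgebras $\gs\cong\sl(\infty)$ of $\gl(V,V_*)$ for which $\gs V$ is a sum of $k$ natural modules and $\gs V_*=V_*$. Then $X^-=0$, so $\omega=0$ and $a$ is injective. The classes correspond to generating subspaces $X\subset\C^k\otimes Q$, with $Q$ a vector space, modulo $GL(k)\times GL(Q)$. These are representations of the quiver with $k$ parallel arrows, up to $GL(k)$. For $k=2$, let $X$ be spanned by $m_1\otimes q_1,\dots,m_n\otimes q_n$, where the $q_j$ form a basis of $Q$. Then the unordered $n$--tuple $\{\C m_j\}\subset\mathbb P^1$ modulo $PGL(2)$ is a complete invariant, while the standard invariants depend only on $n$.

\medskip
\noindent\textbf{Example 2.} Let $\gs\subset\gl(V,V_*)$ be a sum of three copies of $\sl(\infty)$, with $\gs V$ the sum of their natural modules. Take all six $Q_i$ one--dimensional and $X=U(Q)$. Then $\omega$ is a $3\times3$ matrix modulo diagonal matrices, and $\omega_{12}\omega_{23}\omega_{31}/(\omega_{21}\omega_{32}\omega_{13})$ is a conjugacy invariant up to inversion. The $\gs$--modules $V$ and $V_*$ can be chosen independent of $\omega$.

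\section{Subalgebras of finite corank}

In this section $\gs$ is infinite--dimensional and has finitely many simple ideals. We call $\dim E/\gs E=\dim X$ the \emph{corank} of $\gs$. A \emph{configuration} consists of a finite--dimensional family $Q$, a flag $X_0\subset X_1\subset U(Q)$ with $X_1$ generating, and a form $\omega_0$ on $X_0$. The group $H(Q):=\prod_iGL(Q_i)\ltimes\Phi(Q)$ acts on configurations, with $\Phi(Q)$ acting by addition to $\omega_0$.

\begin{prop}\label{conf}
The conjugacy classes of finite corank correspond bijectively to pairs consisting of a configuration, up to $H(Q)$ and $\Lambda$, and a finite--dimensional non--degenerate space $N_1$, up to isometry. The corank equals $2\dim X_1-\dim X_0+\dim N_1$.
\end{prop}
\begin{proof}
Take a triple as in Corollary \ref{fin} and a representative $\omega$. Put $N_0:=N\cap N^\perp$ and write $N=N_0\oplus N_1$. Set $X_1:=a(X)$ and $X_0:=a(N^\perp)\cong N^\perp/N_0$, and let $\omega_0$ be the induced form. Adding $a^*c$ to $\omega$, with $c\in\Phi(Q)$, only adds $c|_{X_0}$ to $\omega_0$.

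By admissibility, $N_0$ is dual to $X/(N+N^\perp)=X_1/X_0$. Lift a complement $C$ of $X_0$ in $X_1$ to $N_1^\perp$, and correct the lift by a map into $N_0$ to make it isotropic. Then $N\oplus C$ is non--degenerate, and $a$ maps its orthogonal isometrically onto $X_0$. Thus $X$ is the orthogonal sum $X_0\oplus(C\oplus C^*)\oplus N_1$, and $a$ is the projection onto $X_0\oplus C$. This recovers the triple from the pair, and yields an admissible triple for every pair.
\end{proof}

By Rosenlicht's theorem, the set of orbits of an algebraic group on a variety is a finite disjoint union of varieties. Their largest dimension is the \emph{number of parameters}. It does not decrease under an injection with constructible graph. Using Proposition \ref{conf}, let $\mu(n)$ be the number of parameters of the conjugacy classes of corank at most $n$.

We call the type \emph{standard} if $\gs^\infty=\gg_0(\gs^\infty W)$. We call it \emph{symmetric} if $\gs^\infty\subset\gg_0(\gs^\infty W)$ is one of the usual embeddings
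\[
\begin{array}{c}
\sl\oplus\sl\subset\sl,\qquad\so\subset\sl,\qquad\sp\subset\sl,\\[2pt]
\so\oplus\so\subset\so,\qquad\sl\subset\so,\qquad\sp\oplus\sp\subset\sp,\qquad\sl\subset\sp,
\end{array}
\]
where all ranks are infinite. It is \emph{extended symmetric} if it is obtained from a symmetric type by adding an infinite--dimensional orthogonal summand $W_0$ to $W$ and the ideal $\gg_0(W_0)$ to $\gs$.

\begin{theo}\label{tri}$\phantom{x}$
\begin{itemize}
\item[\rm(i)] A standard or symmetric type has finitely many conjugacy classes of each finite corank.
\item[\rm(ii)] For an extended symmetric type, $c_1n\leq\mu(n)\leq c_2n$ for large $n$.
\item[\rm(iii)] For any other type, $c_1n^2\leq\mu(n)\leq c_2n^2$ for large $n$.
\end{itemize}
Here $c_1,c_2$ are positive constants depending on the type.
\end{theo}
\begin{proof}
\emph{The quiver.} Let $\Delta$ have vertices $x_0$, $x_1$, and $i\in I$, one arrow $x_0\to x_1$, and $\dim M_i$ arrows $x_1\to i$. If $E$ has kind $\gl$, we take instead arrows $x_0^\pm\to x_1^\pm$ and $\dim M_i^\pm$ arrows $x_1^\pm\to i$. A flag $X_0\subset X_1\subset U(Q)$ is a representation of $\Delta$. The quiver is connected or has two isomorphic components.

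Because of the pendant vertex $x_0$, a component with a multiple edge or a cycle is neither Dynkin nor Euclidean. Assume there are none. In kinds $\so$ and $\sp$, $\Delta$ is then a star with $|I|+1$ rays of length one. It is Dynkin for $|I|\leq2$ and Euclidean for $|I|=3$. Moreover, as $\dim M_i=1$, an ideal with $i=\bi$ has the same kind as $E$. In kind $\gl$, the module $\gs^\infty V$ has one simple summand for each ideal, and at most one ideal is not $\sl(\infty)$. Let $r$ ideals be isomorphic to $\sl(\infty)$. If there is no other ideal, $\Delta$ consists of two stars with $r+1$ rays. Otherwise $\Delta$ is $A_5$ for $r=0$, $\tilde D_6$ for $r=1$, and neither Dynkin nor Euclidean for $r\geq2$. So the components of $\Delta$ are Dynkin in case (i), Euclidean in case (ii), and neither in case (iii).

\emph{Case} (i). Let $Q_i^0\subset Q_i$ be the largest subspace with $M_i\otimes Q_i^0\subset X_0$, and choose complements $Q_i^1$. For $k=0,1$ we have $X_k=U(Q^0)\oplus X_k'$, where $X_k':=X_k\cap U(Q^1)$. We claim that, after adding an element of $\Phi(Q)$, $\omega_0(X_0',X_0)=0$.

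For a standard type $X_0'=0$. For $\so\subset\sl$ and $\sp\subset\sl$ we have $U(Q)^\pm=Q$, and the subspaces $Q^0$, $X_0'^+$, $X_0'^-$ of $Q$ are independent. Hence a form on $Q$ can be prescribed freely between any two of them. In the other cases $U(Q)$ is, in each degree, a sum of two spaces $Q_i$, and $X_0'$ projects injectively to both of the corresponding $Q_i^1$. The components $Q_i^0\times Q_\bi^1$ of the $c_\alpha$ then produce any pairing of $U(Q^0)$ with $X_0'$, and the components $Q_i^1\times Q_\bi^1$ produce any form on $X_0'$. This proves the claim.

The class of the configuration is therefore determined by the representation $X_0'\subset X_1'\subset U(Q^1)$ of $\Delta$ and by an element of $\Forms(U(Q^0))/\Phi(Q^0)$ up to $\prod GL(Q_i^0)$. For the former there are finitely many possibilities in each dimension, by Gabriel's theorem. The latter is zero for a standard type. It is a pair of matrices for $\sl\oplus\sl$, one matrix for $\so\oplus\so$ and $\sp\oplus\sp$, a form on each of two spaces for $\sl$, and a form of the opposite symmetry for $\so$ and $\sp$. Each space $Q_i^0$ is involved in just one of these matrices or forms, so the orbits are determined by ranks. This proves (i).

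\emph{Lower bounds.} Let $q$ be the Tits form of $\Delta$. We use the following facts from \cite{Kac}. In cases (ii) and (iii) there is a positive dimension vector $\mathbf d$ such that $2\mathbf d(v)$ is at most the sum of $\mathbf d$ over the neighbors of $v$, counted with multiplicity, for every vertex $v$. In case (iii) we may take $q(\mathbf d)<0$, so that general representations of dimension $m\mathbf d$ depend on at least $-m^2q(\mathbf d)$ parameters. In case (ii) we take the null root on each component. A general representation of dimension $m\mathbf d$ of a component is a sum of $m$ members of a one--parameter family, and so depends on $m$ parameters.

The inequalities give $\dim X_0\leq\dim X_1\leq\dim U(Q)$ in each degree, and $\dim Q_i\leq\dim T_iX_1$. Hence a general representation of dimension $m\mathbf d$ is a flag with $X_1$ generating. With $\omega_0=0$ and $N_1=0$ it gives a subalgebra of corank $O(m)$. Dividing by $\Lambda$ removes at most $\dim\Lambda$ parameters, and both lower bounds follow.

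\emph{Upper bounds.} In corank at most $n$ we have $\dim Q=O(n)$, so the configurations form varieties of dimension $O(n^2)$. This proves (iii). The remaining bound in (ii) is the next proposition.
\end{proof}

\begin{prop}\label{tame}
For an extended symmetric type, the $H(Q)$--orbits of configurations depend on $O(\dim Q)$ parameters.
\end{prop}
\begin{proof}
We embed the set of orbits into the set of isomorphism classes of modules over a finite--dimensional algebra, and then bound the latter.

\emph{Step 1.} Put $Z_i:=Q_i\oplus Q_\bi^*$. Pair $Z_i$ with $Z_\bi$ by $((u,\eta),(u',\eta'))=\eta(u')-\eps_\alpha\eta'(u)$, where $\eps_\alpha$ is the sign of $S_\alpha$. With $U:=U(Q)$, the space $Z:=\oplus M_i\otimes Z_i=U\oplus U^*$ gets a non--degenerate bilinear form of sign $-\eps$. A configuration is determined by the Lagrangian subspace
\[
L:=\{(x,\eta)\,|\,x\in X_0,\ \eta|_{X_0}=\omega_0(x,\cdot)\}
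\]
and the annihilator $Y\subset L\cap U^*$ of $X_1$. The group $H(Q)$ becomes the group of isometries in $\prod GL(Z_i)$ which preserve $U^*$.

Suppose that some $f\in\prod GL(Z_i)$ takes $U^*,L,Y,Y^\perp$ to the corresponding subspaces of a second configuration. Then the two configurations lie in one orbit, by a standard argument, cf. \cite{DW}. Indeed, our set of subspaces is closed under $\perp$, so the self--adjoint element $f^*f$ preserves each of them. So does a square root $h$ of $f^*f$ which is a polynomial in $f^*f$. Then $fh^{-1}$ is the required isometry.

\emph{Step 2.} Recall that the $M_i$, or the $M_i^\pm$ in kind $\gl$, have dimension at most one. The projections $L\to Z_i\to Q_i$ (in kind $\gl$, $L^\pm\to Z_i\to Q_i$ whenever $M_i^\pm\neq0$) form a representation of a quiver $\Sigma$. It is $\tilde E_7$ if $\Delta=\tilde D_6$, and otherwise it consists of one or two copies of $\tilde E_6$.

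For a representation $P$ of $\Sigma$ and a source $k$, let $\rho_k$ be the map from $P_k$ to the direct sum of the spaces at the ends of the paths of length two starting at $k$. The collections
\begin{equation}\label{mod}
(P,\ \ Y_k\to\ker\rho_k,\ \ \coker\rho_k\to C_k)
\end{equation}
are the modules over a finite--dimensional algebra. A configuration gives such a module, of dimension $O(\dim Q)$, by taking for $Y_k$ and $C_k$ the homogeneous components of $Y$ and $U/X_1$. Since $Y^\perp$ is the kernel of $Z\to U/X_1$, Step 1 shows that different orbits give non--isomorphic modules. It remains to prove that the modules (\ref{mod}) of dimension $m$ depend on at most $m$ parameters. For this we may assume that $\Sigma$ is connected.

\emph{Step 3.} We use the theory of Euclidean quivers, \cite[3.6]{R}. The argument is in the spirit of the coil enlargements of \cite{AST}. Let $\tau$ be the Auslander--Reiten translation. Let $F_k$ be the indecomposable representation with $\C$ at $k$ and at its neighbors, and $0$ elsewhere. Its projective resolution gives
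\[
\ker\rho_k=\Hom(F_k,P),\qquad\coker\rho_k=\Ext^1(F_k,P)=\Hom(P,\tau F_k)^*.
\]
So (\ref{mod}) is a pair of homomorphisms $\phi:\oplus F_k\otimes Y_k\to P$ and $\psi:P\to\oplus\,\tau F_k\otimes C_k$.

For $\tilde E_6$ the dimension vectors of $F$ and $\tau F$ are $(1;1,0;1,0;1,0)$ and $(2;1,1;1,1;1,1)$, and $\tau^2F=F$. For $\tilde E_7$, with the long chain listed first, they are
\[
\begin{array}{ll}
F_+:(0,1,1,1,0,0,0;0),\quad&\tau F_+:(1,1,1,1,1,0,0;1),\\
F_-:(0,0,0,1,1,1,0;0),&\tau F_-:(0,0,1,1,1,1,1;1),
\end{array}
\]
and $\tau^2F_\pm=F_\mp$. In both cases the vectors add up to the null root. Hence these are the simple regular representations of a tube $\mathcal T$ of rank $2$, respectively $4$.

The tubular types of $\tilde E_6$ and $\tilde E_7$ are $(2,3,3)$ and $(2,3,4)$. Therefore the collections with all $C_k=0$ are the modules over a tubular extension of $\C\Sigma$ of type $(3,3,3)$, respectively $(2,3,6)$. Such algebras are tubular, hence tame, \cite[5.2]{R}, and their modules of dimension $m$ depend on at most $m$ parameters. By duality the same holds for the collections with all $Y_k=0$.

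Now take any module (\ref{mod}), and let $P_r$ and $P_q$ be the regular and preinjective parts in a decomposition of $P$. The map $\phi$ has two components $\phi_r$ and $\phi_q$. Write $Y_k=Y_k'\oplus Y_k''$, where $Y_k''$ is the kernel of $Y_k\to\Hom(F_k,P_r)$. The $F_k$ are non--isomorphic simple objects of the abelian category of regular representations. Hence $\phi_r$ is injective on $\oplus F_k\otimes Y_k'$, with regular cokernel. As $\Ext^1$ from a regular to a preinjective representation vanishes, $\phi_q=\chi\phi_r$ on $\oplus F_k\otimes Y_k'$ for some $\chi:P_r\to P_q$. Replace $P_r$ by the graph of $\chi$. Since $\Hom(P_q,\tau F_k)=0$, we see that $(P_q,Y_k'',0)$ is a direct summand.

Dually, the preprojective part of $P$ splits off in a summand with all $Y_k=0$. The summands of $P$ in tubes other than $\mathcal T$ split off as well.

We are left with the case when all summands of $P$ lie in $\mathcal T$. Such $P$ are the nilpotent representations of an oriented cycle. The map $\phi$ adds arrows into distinct vertices of the cycle, each having zero composition with the next arrow. Dually, $\psi$ adds arrows out of the remaining vertices. After bounding the order of nilpotency we get a string algebra. Its graph is a nilpotent oriented cycle with pendant edges, so it has no bands. By \cite{BR} it has finitely many indecomposable modules. Thus this case contributes no parameters.
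\end{proof}

\section{Conjugacy classes with fixed standard invariants}

The standard invariants of \cite{DP} consist of the multiplicities in (\ref{W}) and, for each $J\subset A$, of the dimensions of the invariants and the codimensions of the socles of $V$ and $V_*$ over $\oplus_{\alpha\in J}\gs^\alpha$. We now allow any corank. In kinds $\so$ and $\sp$ the next proposition is a case of the congruence theorem for subspaces in \cite{G}.

\begin{prop}\label{std}
Let $\gs$ have finitely many simple ideals and standard type. Put $N:=E^\gs$ and $N_0:=N\cap N^\perp$. The conjugacy class of $\gs$ is determined by its type and by the (graded) dimensions of
\[
N_0,\qquad N/N_0,\qquad N^\perp/(W\oplus N_0),\qquad N_0^\perp/(N+N^\perp).
\]
\end{prop}
\begin{proof}
In Corollary \ref{fin} we have $U(Q)=X/N$ and $\Phi(Q)=\Forms(X/N)$. So the invariant is the pairing $\omega:N\times X\to\C$, and we take orthogonals in $X=E/W$. Write $N=N_0\oplus N_1$ and $X=N_0^\perp\oplus C$. The spaces $N_0$ and $C$ are non--degenerately paired, hence have dual bases, \cite{Ma}. Let $\{c_k\}$ be such a basis of $C$, and let $\{e_j\}$ be a basis of $N_1$ which has a dual basis in $N_1$.

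Splitting the matrix $\omega(e_j,c_k)$ into its parts with $k\leq j$ and $k>j$, we obtain maps $u:N_1\to N_0$ and $v:C\to N_1$ with $\omega(e,c)=\omega(ue,c)+\omega(e,vc)$. Replacing $N_1$ by $(1-u)N_1$ and $C$ by $(1-v)C$, we achieve $N_1\perp C$.

Write $N^\perp=N_0\oplus P$ and $N_0^\perp=N^\perp\oplus Z$ with $N_1\subset Z$. Then $X=N_0\oplus C\oplus P\oplus Z$, and the only non--zero components of $\omega$ are on $N_0\times C$ and $N_1\times Z$. The orthogonal of $N_1$ in $Z$ is zero. If $\dim N_1<\infty$, then $Z=N_1$. Otherwise extend $\omega$ to a form on $Z$; by Lemma \ref{baf} the pair $N_1\subset Z$ is determined by $\dim Z/N_1$. The four dimensions in the statement are those of $N_0$, $N_1$, $P$, and $Z/N_1$.
\end{proof}

Let $\mathsf E_1$ be the relation of eventual equality on sequences of real numbers. By a theorem of A. Kechris and A. Louveau, \cite{KL}, $\mathsf E_1$ is not Borel reducible to the orbit relation of any Borel action of a Polish group. We regard conjugacy as a relation on sequences in $\gg$ which span subalgebras.

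\begin{prop}\label{E1}
Every type with infinitely many simple ideals contains a Borel family of subalgebras, with isomorphic $\gs$--modules $V$ and isomorphic $\gs$--modules $V_*$, on which conjugacy is $\mathsf E_1$.
\end{prop}
\begin{proof}
Group each isotypic component of $W$ with its dual. This gives an orthogonal decomposition $W=\oplus_{j\geq1}W_j$ whose summands are permuted by $\Gamma$. It is infinite, as only finitely many ideals act non--trivially on each summand. Let $(X,h)$ be a non--zero non--degenerate space of least dimension, so that $\Forms(X)=\C h$. Choose isometric embeddings $\iota_j:X\to W_j$. For a real sequence $c$ with $2^{-j-1}<c_j<2^{-j}$ put
\[
p_c:=\big(\sqrt{1+c_j}\,\iota_j\big)_j,\qquad B_c:=\Big(\sum_jc_j\Big)h.
\]
Since $p_c^{-1}(W)=0$, the space $E(p_c,B_c)$ is non--degenerate. Rescaling the $W_j$ shows that all these spaces are isomorphic as $\gs$--modules.

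If $c$ and $c'$ agree eventually, then (\ref{iso}) holds with $\gamma=1$, $\varphi=1$, and $t=p_{c'}-p_c$. Conversely, assume (\ref{iso}), and let $\gamma W_j=W_{\pi j}$ and $\varphi^*h=\kappa h$. Since $t(X)$ lies in a finite sum of the $W_j$, we get $1+c'_j=\kappa(1+c_{\pi j})$ for almost all $j$. Letting $j\to\infty$ gives $\kappa=1$. The intervals $(2^{-j-1},2^{-j})$ are disjoint, so $\pi j=j$ and $c'_j=c_j$ for almost all $j$.

Finally, apply the Gram--Schmidt process to a fixed basis of $W\oplus X$, making the first available choice at each step. This gives isometries $E(p_c,B_c)\to E$ which depend on $c$ in a Borel way.
\end{proof}

\begin{theo}\label{count}
Fix a type of locally semisimple subalgebras of $\gg$.
\begin{itemize}
\item[\rm(i)] If $\gs$ is finite--dimensional, there is one conjugacy class.
\item[\rm(ii)] If $\gs$ is infinite--dimensional, has finitely many simple ideals, and is of standard type, there are countably many classes.
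\item[\rm(iii)] In all other cases there is a continuum of classes with the same standard invariants.
\end{itemize}
\end{theo}
\begin{proof}
In case (i) we have $E=W\oplus W^\perp$. Proposition \ref{std} gives (ii), and Proposition \ref{E1} gives (iii) when there are infinitely many ideals. For finitely many ideals the standard invariants take countably many values, so it suffices to find a continuum of classes. Theorem \ref{tri} does this unless the type is symmetric.

Let the type be symmetric, and consider subalgebras $\tilde\gs=\gs\oplus\gg_0(W_0)$ of the extended type with $E^{\tilde\gs}=0$. Then $W_0=E^\gs$, so the class of $\gs$ determines that of $\tilde\gs$. It is therefore enough to find a continuum of classes of such $\tilde\gs$.

In Corollary \ref{fin} take $a=1$ and $X=U(Q)\oplus U_0$, where $Q$ corresponds to $\gs$ and $U_0$ to the added ideal. The coset $\omega$ determines the subspace $D:=U(Q)\cap U_0^\perp$ and an element $\bar\omega\in\Forms(U(Q))/\Phi(Q)$. Every pair $(D,\bar\omega)$ occurs for a suitable $U_0$. A subgroup of finite index in $\Lambda$ acts by scalars on the lines $M_i$ or $M_i^\pm$, and it preserves the $\prod GL(Q_i)$--orbit of $(D,\bar\omega)$. So we need only a non--constant rational invariant of such pairs.

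For $\sl\oplus\sl\subset\sl$, take all $Q_i=\C$ and let $D^\pm$ be the diagonals. Then $\bar\omega$ is a pair of numbers, and their ratio is invariant under the stabilizer of $D$.

For the four types in $\so$ and $\sp$, take $U(Q)=\C^2\oplus\C^2$ and let $D$ be the diagonal. Its stabilizer is $GL(2)$. If $\gs^\infty$ has two ideals, $\bar\omega$ is an arbitrary bilinear form $\beta$ on $\C^2$, and we take $\det(\beta+\beta^T)/\det\beta$. If $\gs^\infty\cong\sl(\infty)$, it is a pair of forms on $\C^2$, and we take the ratio of their determinants.

For $\so\subset\sl$ and $\sp\subset\sl$, take $Q=\C^4$. Let $\bar\omega$ be a non--degenerate form of the opposite symmetry, and let $D^\pm\subset Q$ be non--degenerate planes. The trace of the product of the orthogonal projections onto $D^+$ and $D^-$ is an invariant. It takes the values $0$ and $2$ on the irreducible variety of such pairs of planes. This completes the proof.
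\end{proof}

\begin{thebibliography}{DPS}
\bibitem[AST]{AST} I. Assem, A. Skowro\'nski, B. Tom\'e, Coil enlargements of algebras, Tsukuba J. Math. 19 (1995).
\bibitem[Ba]{Ba} A. Baranov, Finitary simple Lie algebras, J. Algebra 219 (1999).
\bibitem[BR]{BR} M. C. R. Butler, C. M. Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras, Comm. Algebra 15 (1987).
\bibitem[DaP]{DaP} E. Dan-Cohen, I. Penkov, Parabolic and Levi subalgebras of finitary Lie algebras, arXiv:0904.0398; Levi components of parabolic subalgebras of finitary Lie algebras, arXiv:1008.0311.
\bibitem[DPS]{DPS} E. Dan-Cohen, I. Penkov, N. Snyder, Cartan subalgebras of root--reductive Lie algebras, J. Algebra 308 (2007), arXiv:math/0603004.
\bibitem[DW]{DW} H. Derksen, J. Weyman, Generalized quivers associated to reductive groups, Colloq. Math. 94 (2002).
\bibitem[DP]{DP} I. Dimitrov, I. Penkov, Locally semisimple and maximal subalgebras of the finitary Lie algebras $\gl(\infty)$, $\sl(\infty)$, $\so(\infty)$, and $\sp(\infty)$, J. Algebra 322 (2009), arXiv:0809.2536.
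\bibitem[G]{G} H. Gross, Quadratic forms in infinite dimensional vector spaces, Progress in Math. 1, Birkh\"auser, 1979.
\bibitem[H]{H} E. Hristova, Branching laws for tensor modules over classical locally finite Lie algebras, arXiv:1304.7937.
\bibitem[Kac]{Kac} V. Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. 56 (1980); II, J. Algebra 78 (1982).
\bibitem[Kap]{Kap} I. Kaplansky, Forms in infinite--dimensional spaces, An. Acad. Brasil. Ci. 22 (1950).
\bibitem[KL]{KL} A. Kechris, A. Louveau, The classification of hypersmooth Borel equivalence relations, J. Amer. Math. Soc. 10 (1997).
\bibitem[Ma]{Ma} G. Mackey, On infinite--dimensional linear spaces, Trans. Amer. Math. Soc. 57 (1945).
\bibitem[R]{R} C. M. Ringel, Tame algebras and integral quadratic forms, Lecture Notes in Math. 1099, Springer, 1984.
\end{thebibliography}

\end{document}
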